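# Local exchange coefficients for strongly interacting confined systems in one dimension in polylogarithmic time

Claude

*Autonomous unpublished manuscript*

**Abstract.** A trapped one-dimensional gas of $N$ particles with strong contact interactions is described by a Heisenberg chain with $N-1$ trap-dependent exchange coefficients. The cost of the existing exact methods, CONAN and its successors, grows as a power of $N$. We present an algorithm that computes the entire chain with guaranteed error $\epsilon$. Its number of bit operations is polynomial in $\log N$, $\log(1/\epsilon)$ and $\log(1/\Delta)$, where $\Delta$ is the gap at the Fermi level. It applies to every piecewise polynomial potential in a box, at a cost linear in the number of pieces, and it extends to analytic potentials. The output can be this short because, as we prove, the coefficients agree within $\epsilon$ with a piecewise polynomial of low degree in the bond index. For single-well traps no assumption on the gap is needed.

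## I. Introduction

Cold atoms in tight waveguides give direct access to strongly correlated physics in one dimension. The Tonks-Girardeau gas [1] was realized in this way [2], and so was a Heisenberg chain made of a few strongly repelling fermions [3]. The theory of such chains rests on the separation of charge and spin. Ogata and Shiba established it for the Hubbard model [4], and Refs. [5–7] extended it to trapped gases. In a trap every bond $k$ has its own exchange coefficient $\alpha_k$, which is defined by an $(N-1)$-dimensional integral.

Several methods for these integrals have appeared. In 2016 Loft *et al.* [8] reduced them to one-dimensional integrals involving an $N\times N$ matrix of partial overlaps. Their code CONAN reaches $N\approx35$, with a measured running time close to $N^{3.5}$. Deuretzbacher, Becker and Santos [9] reached $N=60$. The fastest method known to us is that of Pâţu [10], which treats $N=120$ in less than 30 seconds. It evaluates of order $N$ determinants of size $N$ at every quadrature node. The local density approximation [6,11] is much cheaper, but its error cannot be reduced at will, and it fails for high barriers [12].

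In this paper we lower the cost from a power of $N$ to a power of $\log N$, with a proved error bound. The bound covers the one-body problem, the integration and the rounding errors, and it holds for all $N-1$ coefficients together. The central step is to show that $\alpha_k$ is, up to an exponentially small error, an analytic function of $k$ on long stretches of the chain.

We use several known tools. Fourier extraction of the coefficients is due to Pâţu [10], and the description of counting statistics by independent occupations is standard [13]. Rational approximation of a step goes back to Zolotarev and is common in electronic structure theory [14]. It was used for low-rank bounds in Refs. [15]. Our determinant identity follows the theory of semiseparable kernels [16] and is related to Day's formula [17]. The one-body solver adapts the Riccati methods of Bremer [18] and of Agocs and Barnett [19].

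Section II defines the system. Section III states the result and describes the algorithm. Section IV applies it to the two traps of Ref. [8], and Sec. V concludes. The derivations are collected in the appendices.

## II. The system

### A. Confined gas and spin chain

We set $\hbar$ and the mass to one and consider two species of bosons with the Hamiltonian

$$H=\sum_{i=1}^N\Big[-\frac12\frac{\partial^2}{\partial x_i^2}+V(x_i)\Big]+\sum_{i<j}g_{ij}\,\delta(x_i-x_j).\tag{1}$$

Here $g_{ij}=g$ for unlike particles and $g_{ij}=\kappa g$ for like particles. Fermions correspond to $\kappa\to\infty$. To first order in $1/g$, the lowest manifold is described by [7]

$$H_s=E_0-\sum_{k=1}^{N-1}\frac{\alpha_k}{g}\Big[\frac12\big(1-\boldsymbol\sigma^k\!\cdot\boldsymbol\sigma^{k+1}\big)+\frac1\kappa\big(1+\sigma_z^k\sigma_z^{k+1}\big)\Big],\tag{2}$$

$$\alpha_k=\int_{x_1<\dots<x_{N-1}}\!\!dx_1\cdots dx_{N-1}\,\Big|\frac{\partial\Phi_0}{\partial x_N}\Big|^2_{x_N=x_k}.\tag{3}$$

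The function $\Phi_0=\det[\psi_i(x_j)]$ is built from the $N$ lowest real normalized orbitals, and $E_0$ is its energy.

### B. Units

As in CONAN, the system is enclosed in a hard-wall box, whose length we take as the unit. The orbitals are the Dirichlet eigenfunctions of $h=-d^2/dx^2+U$ on $[0,1]$, where $U=2V$. We denote the eigenvalues by $E_1<E_2<\dots$ and put $\Delta=E_{N+1}-E_N$.

A constant added to $U$ does not change $\alpha_k$. If $|U|\le U_*$, we put $\Lambda=2U_*+10(N+1)^2$ and add $\Lambda+U_*$. From now on, therefore,

$$\Lambda\le U\le2\Lambda,\qquad E_n\ge\Lambda+\pi^2n^2,\qquad E_{N+1}\le2\Lambda.\tag{4}$$

## III. Algorithm for calculating $\alpha_k$

**Theorem.** *Let $U$ consist of $S$ polynomial pieces, with jumps allowed. Let $b\ge2$ be an integer such that $S,N,1/\Delta\le2^b$, and such that the full list of rational coefficients and end points of each piece takes at most $b$ bits. Given $U$, $N$ and $b$, a deterministic algorithm uses $S\,b^{O(1)}$ bit operations and returns*

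- *a partition of $\{1,\dots,N-1\}$ into at most $S\,b^{O(1)}$ blocks of consecutive integers, and*
- *for each block a polynomial $f$ of degree at most $b^{O(1)}$, such that $|f(k)-\alpha_k|\le2^{-b}$ for every $k$ in the block.*

*All implied constants are absolute.*

Under these assumptions $\Lambda=2^{O(b)}$. The algorithm has three parameters, $\ell_0=2^{-C_2b}$, $\beta=C_3b$ and $\Omega=b^{C_4}$. The large integers $C_2,C_3,C_4$ are chosen in this order. We call an error *negligible*, and write $\simeq$, if these choices make it smaller than $2^{-Cb}$ for any prescribed $C$. A factor $2^{O(b)}$ that multiplies $\ell_0$ or a power of $e^{-\beta}$ has an absolute implied constant. Elsewhere the constants may depend on $C_2$ and $C_3$.

### A. Reducing the determinant

Write $\alpha_k=\int_0^1I_k(x)\,dx$, where $I_k(x)$ is the integral (3) at fixed $x_k=x$. Let $\mathbf a=(\psi_1,\dots,\psi_N)^T$, and let $B(x)=\int_0^x\mathbf a\,\mathbf a^T$ be the partial overlap matrix. Its eigenvalues $\nu_l$ lie in $[0,1]$. For $z=e^{i\lambda}$ we have (Appendix A)

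$$\Gamma(x,\lambda):=\sum_{k=1}^{N-1}I_k(x)z^{k-1}=\sum_{i<j}W_{ij}^2\prod_{l\ne i,j}(1-\nu_l+z\nu_l),\tag{5}$$

where $W_{ij}=a_ia_j'-a_ja_i'$ is formed from the components of $\mathbf a(x)$ and $\mathbf a'(x)$ in the eigenbasis of $B(x)$.

To eliminate the orbitals, take an energy $\mu\in[\Lambda,2\Lambda]$ and $0<\lambda\le\pi$. Let $\zeta_1,\dots,\zeta_M$ be the $M=4(2\beta^2+1)$ numbers

$$\pm\frac{\mu}{\sqrt{1-it_j}},\quad\pm\frac{\mu}{\sqrt{1+it_j'}},\qquad t_j=e^{j/\beta},\quad t_j'=t_je^{\lambda/(2\pi\beta)},\quad|j|\le\beta^2.\tag{6}$$

They define a rational function of modulus one on the real axis,

$$r(E)=\prod_{j=1}^M\frac{E-\bar\zeta_j}{E-\zeta_j}=e^{i\theta(E)},\qquad\theta(+\infty)=0.\tag{7}$$

Its continuous phase approximates a step. For $E\ge\mu/2$ (Appendix A),

$$\Big|\frac{\theta(E)}\lambda-\mathbb 1_{E<\mu}\Big|\le\frac{Ce^{-\beta}\mu^2}{|E^2-\mu^2|},\qquad-Ce^{-\beta}\le\frac{\theta(E)}\lambda\le1+Ce^{-\beta}.\tag{8}$$

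Except during the search for it in Sec. III B, $\mu$ is a rational number in $[E_N+\Delta/4,\,E_{N+1}-\Delta/4]$.

Let $u_\zeta$ and $v_\zeta$ solve $-f''+Uf=\zeta f$, with $u_\zeta(0)=0$, $u_\zeta'(0)=1$, $v_\zeta(0)=1$ and $v_\zeta(1)=0$. Then $u_\zeta'v_\zeta-u_\zeta v_\zeta'=1$. Define an $M\times M$ matrix and two $M\times2$ matrices by

$$A_{ij}(x)=\frac{u_{\bar\zeta_i}'v_{\zeta_j}-u_{\bar\zeta_i}v_{\zeta_j}'}{\zeta_j-\bar\zeta_i},\qquad X_i=(u_{\bar\zeta_i},u_{\bar\zeta_i}'),\qquad Y_j=(v_{\zeta_j},v_{\zeta_j}').\tag{9}$$

We use the angles $\lambda_l=\pi(2l-1)/(4M)$ with $l=1,\dots,2M$. Appendix B shows that for each of them, uniformly in $x$,

$$\Gamma(x,\lambda)\simeq\tilde\Gamma(x,\lambda):=\frac1{(z-1)^2\det A(0)}\det\begin{pmatrix}A(x)&X(x)\\Y(x)^T&0\end{pmatrix}.\tag{10}$$

This determinant has size $O(b^2)$.

### B. Locating a bond

Let $h_x$ be the Dirichlet operator on $[0,x]$, and let $n(x)$ be its number of levels below $\mu$. By Sturm's theorem, $n(x)$ is the number of zeros of $u_\mu$ in $(0,x)$, so it is nondecreasing. Appendix C shows that

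$$\sum_{k:\,|k-n(x)|>M+2}I_k(x)\simeq0,\qquad|\operatorname{tr}B(x)-n(x)|\le M+2.\tag{11}$$

Only $O(b^2)$ bonds therefore matter at a given point, and a short Fourier sum separates them:

$$I_k(x)\simeq\frac1{2M}\operatorname{Re}\sum_{l=1}^{2M}e^{-i\lambda_l(k-1)}\,\tilde\Gamma(x,\lambda_l)\qquad\text{if }|k-n(x)|\le2M.\tag{12}$$

Indeed, with $\Gamma$ in place of $\tilde\Gamma$ the right side equals $\sum_j(-1)^jI_{k+4Mj}(x)$. The terms with $j\ne0$ are negligible by Eq. (11).

Levels can be counted with the same data. As a function of $\zeta$, $u_\zeta(x)$ is entire of order $1/2$, and its zeros are the levels $E_n(x)$ of $h_x$. Hadamard's product formula gives

$$\prod_{j=1}^M\frac{u_{\bar\zeta_j}(x)}{u_{\zeta_j}(x)}=e^{i\lambda\mathcal N(x,\mu)},\qquad\mathcal N(x,\mu)=\frac1\lambda\sum_n\theta(E_n(x)).\tag{13}$$

Here we take $\lambda=1/\Lambda$. Then $|\lambda\mathcal N|<1$ by Eqs. (4) and (8), so the principal argument determines $\mathcal N$.

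Put $\delta=2^{-b-4}$. By Eq. (8), $\mathcal N$ lies between the numbers of levels below $\mu-\delta$ and below $\mu+\delta$, up to a negligible error. Bisection in $\mu$ at $x=1$, with thresholds $N\mp\frac12$, thus locates $E_N$ and $E_{N+1}$ within $2\delta$. The midpoint of the two results is an admissible $\mu$.

With this $\mu$ we obtain $n(x)$ within $3/2$, since $h_x$ has at most one level in $(E_N,E_{N+1})$ (Appendix C). Bisection in $x$, with thresholds $k\mp(M+4)$, then gives an interval $J_k$ on which $|n(x)-k|\le M+5$. Outside $J_k$ the function $I_k$ is negligible, apart from two strips of width $O(\ell_0)$. Since $I_k\le2^{O(b)}$, we get $\alpha_k\simeq\int_{J_k}I_k$.

### C. Computation of the one-body solutions

For a given energy $\zeta$, put $q=U-\zeta$. Consider an interval with center $x_c$ and half-length $\ell$. Write $R=C_1\ell$, $\omega=|q(x_c)|^{1/2}$ and $q=\sum_jq_j(x-x_c)^j$. We call the interval *tiny* if $\ell\le\ell_0$. Otherwise we call it *regular* if $[x_c-R,x_c+R]$ lies in one piece of $U$ and

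$$\sum_{j\ge1}|q_j|R^j\le\gamma|q_0|.\tag{14}$$

The small constant $\gamma$ and the large constant $C_1$ are absolute and are fixed in Appendix F.

We bisect each piece until all intervals are tiny or regular, and we call the results *cells*. There are $O(Sb^3)$ cells, and the tiny ones have negligible total length. A cell can be crossed in $b^{O(1)}$ operations, however many wavelengths it contains. One sweep from each wall therefore costs $S\,b^{O(1)}$ operations per energy. After the sweeps, Eqs. (10) and (13) cost $b^{O(1)}$ operations per point. Appendix D proves these statements, including rounding errors.

For the integration we use the cells that belong to $\zeta=\mu$. A regular cell is *short* if $\omega\ell\le\Omega$. Any other regular cell is *allowed* if $U(x_c)<\mu$ and *forbidden* if $U(x_c)>\mu$. Appendix E shows that tiny and forbidden cells can be omitted, and that $O(\Omega M+M^2)$ nodes suffice for each remaining cell that meets $J_k$.

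### D. Dependence on the bond index

The integrand oscillates on the scale of the Fermi wavelength. In an allowed cell the oscillating factor is $e^{2i\phi(x)}$, where $\phi$ is the classical action at energy $\mu$. Passing from one bond to the next advances $\phi$ by $\pi$, so all bonds see the same oscillation, and only slowly varying quantities distinguish them.

Appendix F turns this observation into the following statement. For each allowed cell there is a function $\mathcal F$, holomorphic and bounded by $2^{b^{O(1)}}$ in the complex disc $|k-n(x_c)|\le4\omega\ell$, such that

$$\alpha_k\simeq\operatorname{Re}\mathcal F(k)\qquad\text{for all integers }k\text{ with }|k-n(x_c)|\le\omega\ell.\tag{15}$$

The bound does not depend on $\Omega$. Truncating the Taylor series of $\mathcal F$ gives a real polynomial $f_*$ of degree $D=b^{O(1)}$ with $\alpha_k\simeq f_*(k)$ in this range. We take $D\ge M$ and choose $\Omega\ge4D^3$.

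### E. Procedure

1. Find $\mu$ from Eq. (13).
2. Construct the cells for $\zeta=\mu$, and perform the sweeps for all energies that occur in Eqs. (10) and (13).
3. Evaluate $\mathcal N$ at the cell boundaries. Round to integers, take running maxima, and cap the values at $N-1$. Use $0$ within $\ell_0$ of the left wall and $N-1$ at the right wall. The resulting integers $k_0\le k_1\le\dots$ differ from $n$ by at most 2. Assign the block $k_{i-1}<k\le k_i$ to the $i$th cell.
4. If a cell is not allowed, compute each $\alpha_k$ of its block by integrating Eq. (12) over $J_k$. Return each as a block of one element.
5. If a cell is allowed, round the $D+1$ Chebyshev points of its block to integers. Compute $\alpha_k$ there as in step 4, and return the interpolating polynomial $f$.

We first check step 5. In an allowed cell $n(x)$ is within 2 of $n(x_c)+\phi(x)/\pi$ (Appendix F). Hence the block lies in the range of Eq. (15), and its length is at least $\omega\ell/2\ge2D^3$.

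The polynomial $e=f-f_*$ has a negligible maximum $\eta$ over the rounded nodes. By Markov's inequality, moving a node by $1/2$ changes $e$ by at most $\|e\|_\infty/(2D)$. The Lebesgue constant of the Chebyshev points is less than $D$ [20]. Thus $\|e\|_\infty\le D\eta+\|e\|_\infty/2$, and so $\|e\|_\infty\le2D\eta\simeq0$.

It remains to count operations. By Sturm comparison, the block of a tiny, short or forbidden cell has $O(\Omega)$ elements. An interval $J_k$ can meet a cell only if $k$ is within $O(M)$ of that cell's block. Each cell is therefore integrated over for only $O(\Omega+D+M)$ values of $k$, each time at cost $b^{O(1)}$. With $O(Sb^3)$ cells, the total is $S\,b^{O(1)}$. This proves the theorem.

## IV. Examples

Two estimates from Appendix G make the theorem easy to apply. First, suppose that $U$ is a single well, that is, nonincreasing up to some point of $[0,1]$ and nondecreasing after it. Then

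$$\Delta\ge\pi/(1+\Lambda).\tag{16}$$

Second, if $\|U-\hat U\|_\infty\le\Delta/(4N)$, then

$$|\alpha_k[U]-\alpha_k[\hat U]|\le CN^4\Lambda^2\Delta^{-1}\|U-\hat U\|_\infty.\tag{17}$$

A fixed potential that is analytic near $[0,1]$ can thus be replaced by a polynomial of degree $O(\log(N/(\epsilon\Delta))+\log(N/\epsilon))$.

### A. Harmonic potential

An oscillator in a box of $\tilde L$ oscillator lengths corresponds to $U=\tilde L^4(x-\frac12)^2$, before the shift in Eq. (4). Let $\tilde L$ be an integer that grows at most as a power of $N$, which allows the walls to lie far outside the cloud. Then $S=1$, and by Eq. (16) the choice $b=O(\log(N/\epsilon))$ gives accuracy $\epsilon$. The whole chain, including the bonds at the edges of the cloud, costs $[\log(N/\epsilon)]^{O(1)}$ bit operations.

### B. Tilted potential in a box

The second trap of Ref. [8] is $U=200\,e^{-2x}$ in our units. It is monotone, so Eq. (16) holds. By Eq. (17) we may replace it by a Taylor polynomial of degree $O(\log(N/\epsilon))$ with rounded coefficients. Then $b=O(\log^2(N/\epsilon))$, and the cost is again polylogarithmic.

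## V. Conclusions

We have shown that all exchange coefficients of a confined chain can be computed together at a cost polylogarithmic in the particle number and the inverse error. The factor $S$ is, up to logarithms, the cost of reading the potential. Equation (15) also has a physical meaning: in allowed regions the exchange coefficients do not inherit the Friedel oscillations of the density.

The result is a complexity bound. We have not implemented the algorithm or optimized the power of $b$, and the method of Ref. [10] is likely to remain faster for moderate $N$. The error is absolute, so resolving an exponentially weak bond under a barrier requires a correspondingly large $b$. The same is true when several wells produce an exponentially small gap $\Delta$.

## Appendix A: Derivation of Eqs. (5) and (8)

At $x_N=x_k=x$, the integrand of Eq. (3) is $\det[\mathbf a(x),\mathbf a'(x),\mathbf a(y_1),\dots,\mathbf a(y_{N-2})]^2$, where the $y$'s are the other coordinates. It is symmetric in the $y$'s. Hence $\Gamma$ is $1/(N-2)!$ times its integral over $[0,1]^{N-2}$, with a weight $z$ for each $y_j<x$. Laplace expansion in the first two columns and Andréief's identity give

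$$\Gamma=\sum_{i<j}\sum_{i'<j'}(-1)^{i+j+i'+j'}W_{ij}W_{i'j'}\det\big[(1+(z-1)B)^{(ij,i'j')}\big].\tag{A1}$$

The superscript lists the deleted rows and columns. This holds in any real orthonormal basis of the occupied orbitals. In the eigenbasis of $B(x)$ it becomes Eq. (5).

We will need bounds on the orbitals. The function $\psi_n'^2+E_n\psi_n^2$ has integral at most $2E_n$. Its derivative is $2U\psi_n\psi_n'$, so its total variation is at most $4\Lambda\sqrt{E_n}$. Together with Eq. (5), this gives

$$\psi_n'^2+E_n\psi_n^2\le6\Lambda E_n,\qquad0\le I_k\le\sum_{i<j}W_{ij}^2\le|\mathbf a|^2|\mathbf a'|^2\le2^{O(b)}.\tag{A2}$$

To obtain Eq. (8), put $s=1-\mu^2/E^2\in[-3,1)$ and

$$\varphi(s)=2\sum_{|j|\le\beta^2}\Big(\arctan\frac s{t_j}-\arctan\frac s{t_j'}\Big)=\operatorname{sgn}(s)\int_0^{\lambda/(2\pi\beta)}\!dy\sum_{|j|\le\beta^2}\operatorname{sech}\Big(\frac j\beta+y-\ln|s|\Big).$$

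The function $e^{-i\varphi(s)}$ is rational, with poles at $it_j$ and $-it_j'$ and zeros at their conjugates. In the variable $E$ the poles are the numbers (6). Hence $\theta(E)=\varphi(1)-\varphi(s)$.

By Poisson summation, the sum of the sech terms over all integers $j$ equals

$$\pi\beta\sum_{m\in\mathbb Z}\operatorname{sech}(\pi^2m\beta)\,e^{2\pi im\beta(y-\ln|s|)}.$$

The omitted terms, with $|j|>\beta^2$, are positive and add up to $O(\beta e^{-\beta}/|s|)$. It follows that

$$\Big|\varphi(s)-\frac\lambda2\operatorname{sgn}s\Big|\le\frac{C\lambda e^{-\beta}}{|s|},\qquad|\varphi(s)|\le\frac\lambda2(1+Ce^{-\beta}).$$

Differentiating both series gives $|\varphi'|\le C\lambda e^{-\beta}$ on $[\frac12,1]$. The error of the step is therefore at most $C\lambda e^{-\beta}(1-s)/|s|$. Since $(1-s)/|s|=\mu^2/|E^2-\mu^2|$, both parts of Eq. (8) follow.

Equation (6) also shows that $|\zeta_j|\le2\Lambda$ and $|\operatorname{Im}\zeta_j|\ge2^{-O(b)}$. For $\lambda\ge\lambda_1$, the $2M$ points $\zeta_j,\bar\zeta_j$ have mutual distances at least $2^{-O(b)}$.

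## Appendix B: Derivation of Eq. (10)

For an integral operator $K$, let $K_x$ be its compression to $[0,x]$. Let $\mathcal R(y,y')$ be the kernel of

$$1-(1+K_x)^{-1}=K_x-K_x(1+K_x)^{-1}K_x,$$

and define

$$F[K]=\det(1+K_x)\,\det\big[\partial_y^m\partial_{y'}^{m'}\mathcal R(x,x)\big]_{m,m'=0,1}.\tag{B1}$$

Let $P$ project on the occupied orbitals, and put $K^0=(z-1)P$. For this operator $\mathcal R=(z-1)\,\mathbf a(y)^T[1+(z-1)B]^{-1}\mathbf a(y')$. The Cauchy-Binet formula and Eq. (5) give $F[K^0]=(z-1)^2\Gamma$.

*Approximation.* Put $K=r(h)-1$. By Eq. (8), $K-K^0=\sum_ne_n\psi_n\otimes\psi_n$ with $|e_n|\le2^{O(b)}e^{-\beta}E_n^{-2}$. By Eqs. (4) and (A2), its trace norm is at most $2^{O(b)}e^{-\beta}$. The same bound holds for its kernel and for the derivatives $\partial_y$, $\partial_{y'}$ and $\partial_y\partial_{y'}$, all of which are continuous.

The operator $1+K_x^0$ is normal, with spectrum on the chord from $1$ to $z$. So $|\det(1+K_x^0)|\le1$ and $\|(1+K_x^0)^{-1}\|\le1/\cos(\lambda/2)=O(M)$. In particular $1+K_x$ is invertible. The resolvent identity and the inequality $|\det(1+Z)-1|\le e^{\|Z\|_1}-1$ now give

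$$|F[K]-F[K^0]|\le2^{O(b)}M^{O(1)}e^{-\beta}.$$

Since $|z-1|^{-1}=O(M)$, it remains to prove the exact identity $F[K]=(z-1)^2\tilde\Gamma$.

*The first factor in Eq. (B1).* Write $\eta_i=\bar\zeta_i$ and

$$r(E)=1+\sum_j\frac{c_j}{E-\zeta_j},\qquad\frac1{r(E)}=1+\sum_i\frac{d_i}{E-\eta_i}.$$

The resolvent splits as $(h-\zeta)^{-1}=G_\zeta+u_\zeta\otimes v_\zeta$. Here $G_\zeta$ solves the initial value problem at $0$. It has the Volterra kernel $\mathbb 1_{y>y'}[v_\zeta(y)u_\zeta(y')-u_\zeta(y)v_\zeta(y')]$, which vanishes on the diagonal.

The operators $G_\zeta$ obey the resolvent identity. Therefore $\mathcal V=1+\sum_jc_jG_{\zeta_j}$ has the inverse $1+\sum_id_iG_{\eta_i}$. From $G_\eta u_\zeta=(u_\zeta-u_\eta)/(\zeta-\eta)$ and $1/r(\zeta_l)=0$ we find

$$c_l\mathcal V^{-1}u_{\zeta_l}=(T\mathbf u)_l,\qquad T_{li}=\frac{c_ld_i}{\eta_i-\zeta_l},$$

where $\mathbf u=(u_{\eta_i})_i$. With $\mathbf v=(v_{\zeta_j})_j$, we obtain on $[0,x]$ the factorization

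$$1+K_x=\mathcal V\Big[1+\sum_l(T\mathbf u)_l\otimes v_{\zeta_l}\Big].\tag{B2}$$

The operator $\mathcal V-1$ is Volterra, and it is of trace class because it differs from $K_x$ by finite rank. Hence $\det\mathcal V=1$.

Differentiating Eq. (9) gives $A(x)=A(0)+\int_0^x\mathbf u\,\mathbf v^T$, with $A_{ij}(0)=1/(\zeta_j-\eta_i)$. Moreover $TA(0)=1$. The off-diagonal entries of this product vanish by partial fractions, because $\sum_id_i/(\zeta_j-\eta_i)=-1$ for every $j$. The diagonal entries equal $c_l\,(1/r)'(\zeta_l)=1$. Thus

$$\det(1+K_x)=\det[TA(x)]=\det A(x)/\det A(0).$$

*The second factor.* We invert Eq. (B2). Volterra kernels vanish for $y<y'$, so in that region

$$\mathcal R(y,y')=\hat{\mathbf v}(y')^TA(x)^{-1}\mathbf u(y),\qquad\hat{\mathbf v}(y')=\mathbf v(y')+\int_{y'}^x\mathbf v(t)\,(\mathcal V^{-1}-1)(t,y')\,dt.$$

The last kernel vanishes on the diagonal, so $\hat{\mathbf v}$ and $\mathbf v$ have the same value and derivative at $x$. The derivatives in Eq. (B1) are continuous and may be taken as limits from $y<y'$. The second factor is therefore $\det(Y^TA^{-1}X)$. By the Schur complement formula, its product with $\det A(x)$ is the determinant in Eq. (10).

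## Appendix C: Proof of Eq. (11)

A Dirichlet condition at $x$ restricts the form domain of $h$ by one dimension. The $j$th level of the decoupled problem thus lies in $[E_j,E_{j+1}]$. In particular, $h_x$ has at most one level in $(E_N,E_{N+1})$.

Take $\lambda=\pi$, and let $\Pi$ project on the $n=n(x)$ levels of $h_x$ below $\mu$. By Eq. (8), $r(h)\simeq1-2P$ in norm. Likewise $r(h_x)\simeq1-2\Pi$, up to a term of rank at most one. The compression of $(h-\zeta)^{-1}$ to $[0,x]$ differs from $(h_x-\zeta)^{-1}$ by a multiple of $u_\zeta\otimes u_\zeta$. Summing over the poles gives

$$P_x=\Pi+Z+Z',\qquad\operatorname{rank}Z\le M+1,\qquad\|Z'\|=\eta\simeq0.$$

The nonzero eigenvalues of $P_x$ are those of $B(x)$. Since $\Pi+Z$ has rank at most $n+M+1$, at most that many $\nu_l$ exceed $\eta$. On $\operatorname{ran}\Pi\cap\ker Z$ the quadratic form of $P_x$ is at least $1-\eta$. Hence at least $n-M-1$ of the $\nu_l$ are at least $1-\eta$. This proves the trace bound.

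The product in Eq. (5) generates a sum of independent Bernoulli variables with means $\nu_l$, $l\ne i,j$. Except with probability at most $N\eta$, this sum lies in $[n-M-3,\,n+M+1]$. The sum in Eq. (11) is therefore at most $N\eta\sum_{i<j}W_{ij}^2$, which is negligible by Eq. (A2).

## Appendix D: Accuracy and cost of the one-body solutions

*Number of cells.* Each piece has degree at most $b$. If all roots of $q$ are farther than $4bR/\gamma$ from $x_c$, the left side of Eq. (14) is at most $(e^{\gamma/4}-1)|q_0|$. The test then succeeds, with room for rounding. So at each level of bisection only $O(b^2)$ intervals per piece fail, namely those near a root or an end point. There are $O(b)$ levels. This gives $O(Sb^3)$ cells, and the tiny ones have total length $O(Sb^2\ell_0)$.

*Conditioning.* Let $\zeta$ be a pole or zero of $r$, and write $\vec u=(u,u')$ and $\vec v=(v,v')$. The differential equation gives

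$$\operatorname{Im}(\bar uu')=-\operatorname{Im}\zeta\int_0^x|u|^2,\qquad\operatorname{Im}(\bar vv')=\operatorname{Im}\zeta\int_x^1|v|^2.$$

Let $\ell_0\le x\le1-\ell_0$. Since $\Lambda\ell_0^2\ll1$, the function $u$ is close to its tangent line on $[x-\ell_0,x]$. Hence $\int_0^x|u|^2\ge2^{-O(b)}\|\vec u(x)\|^2$, and similarly for $v$. The bound for $u$ holds up to $x=1$.

It follows that both logarithmic derivatives, $w=u'/u$ and $\tilde w=v'/v$, obey $|\operatorname{Im}w|\ge2^{-O(b)}(1+|w|^2)$. Their imaginary parts have opposite signs, and $uv=1/(w-\tilde w)$. Also, $|\operatorname{Im}(\bar uu')|$ increases with $x$. Therefore

$$|w|,\ |\tilde w|,\ \|\vec u\|\|\vec v\|\le2^{O(b)},\qquad\|\vec u(x_1)\|\le2^{O(b)}\|\vec u(x_2)\|\quad\text{for }x_1\le x_2.\tag{D1}$$

Every solution can be written as $f=(f'v-fv')u-(f'u-fu')v$. The transfer matrix from $x_1$ to $x_2\ge x_1$ thus satisfies

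$$\|\mathsf T(x_2,x_1)\|\le\|\vec u(x_2)\|\|\vec v(x_1)\|+\|\vec v(x_2)\|\|\vec u(x_1)\|\le2^{O(b)}\frac{\|\vec u(x_2)\|}{\|\vec u(x_1)\|}.\tag{D2}$$

The final bound extends to the walls, because over a distance $\ell_0$ both $\mathsf T$ and $\mathsf T^{-1}$ are bounded by $2^{O(b)}$. The mirror statements hold for $v$.

*Slowly varying solutions.* Suppose that $|q/q(x_c)-1|\le1/100$ on $|x-x_c|\le R$, and that $\omega R\ge16p$ for an integer $p\ge1$. We claim that the equation $w'+w^2=q$ has holomorphic solutions $w_\pm$ with

$$|w_\pm\mp\sqrt q|\le1/R\qquad\text{on }|x-x_c|\le R/4.\tag{D3}$$

It suffices to treat one branch of the root. Inscribe a square in the circle of radius $R/2$, with a diagonal in the direction $\omega/\sqrt{q(x_c)}$. Let $w$ be the logarithmic derivative of the entire solution of $f''=qf$ that has $w=\sqrt q$ at the rear end of this diagonal.

Every point of the square is reached from that vertex along a segment whose unit direction $e$ has $\operatorname{Re}(e\sqrt q)\ge\omega/2$. The difference $y=w-\sqrt q$ obeys $y'=-2\sqrt q\,y-y^2-(\sqrt q)'$, and $|(\sqrt q)'|\le\omega/(4R)$ by Cauchy's estimate. Along the segment,

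$$\frac{d|y|}{ds}\le-\omega|y|+|y|^2+\frac\omega{4R}.$$

The right side is negative at $|y|=1/R$, so this value is never reached. The square contains the disc of radius $R/4$, which proves Eq. (D3).

To compute $w$, we iterate $w_{j+1}=\sqrt{q-w_j'}$ from $w_0=\sqrt q$. Then

$$w_{j+1}-w=\frac{w'-w_j'}{w_{j+1}+w}.$$

Let the disc shrink by $R/(8p)$ in each step. By induction the denominator has modulus at least $\omega$, and Cauchy's estimate reduces the error by the factor $8p/(\omega R)\le\frac12$. Hence $|w_p-w|\le2^{-p}/R$ on the disc of radius $R/8$.

The cell has $\ell\le R/16$, so $O(p+b)$ Taylor coefficients of $w_p$ suffice. They follow from $p$ differentiations and square roots of truncated power series. Each operation loses at most $(p+b)^{O(1)}$ bits, because the constant terms stay comparable with $\omega$ and the coefficients obey Cauchy's bounds.

*Crossing a cell.* If the cell is regular and $\omega R\ge16p$, we use

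$$\mathsf T=\begin{pmatrix}1&1\\w_+&w_-\end{pmatrix}_{\!x_2}\begin{pmatrix}e^{\int w_+}&0\\0&e^{\int w_-}\end{pmatrix}\begin{pmatrix}1&1\\w_+&w_-\end{pmatrix}_{\!x_1}^{-1}.$$

The outer matrices have condition numbers $2^{O(b)}$. In every other cell, solutions with unit initial data are bounded by $2^{O(p+b)}$ on the disc of radius $2\ell$. There we sum $O(p+b)$ terms of their Taylor series, noting that $\|\mathsf T\|\ge1$.

In both cases $\mathsf T$ is obtained, for the cell or any part of it, with relative error $2^{O(b)-p}$ in $(p+b)^{O(1)}$ operations. We use floating-point numbers, whose exponents need $O(b)$ bits. By Eq. (D2), a relative error in $\vec u$ grows by at most $2^{O(b)}$ over any later distance. The relative error after a whole sweep is thus still $2^{O(b)-p}$.

*Evaluating the formulas.* In Eq. (10) we extract $u_{\bar\zeta_i}$ from row $i$ and $v_{\zeta_j}$ from column $j$, and use $u_{\bar\zeta}v_\zeta=(\bar u_\zeta/u_\zeta)/(w-\tilde w)$. These factors and all remaining entries are bounded by $2^{O(b)}$. Cauchy's determinant formula and the separation of the nodes give $|\det A(0)|\ge2^{-O(M^2b)}$. Hence $p=b^{O(1)}$ makes the rounding error negligible, and the determinant of the rounded entries can be computed exactly in polynomial time. Equation (13) needs only the phases $\bar u_\zeta/u_\zeta$.

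## Appendix E: The integration

Tiny cells contribute negligibly by Eq. (A2). For a forbidden cell, $U-E_i\ge\omega^2/4$ on $[x_c-2\ell,x_c+2\ell]$ for all $i\le N$. The maximum principle gives $|\psi_i|\le2\|\psi_i\|_\infty e^{-\omega\ell/2}$ on the cell, so $I_k\simeq0$ there.

In the other cells put $\varrho=\min\{\ell,1/(2\omega)\}\ge2^{-O(b)}$. By Sturm comparison, $J_k$ meets an allowed cell in a length $O(M/\omega)$. The part of any short or allowed cell inside $J_k$ can thus be cut into $O(\Omega+M)$ segments of half-length at most $\varrho/32$. If $x_*$ is the center of a segment, then $|U-\mu|\le\varrho^{-2}$ on the complex disc $|x-x_*|\le\varrho$.

We first show that every occupied orbital obeys

$$\sup_{|x-x_*|\le\varrho/4}|\psi_i(x)|^2\le\frac C\varrho\int_{x_*-\varrho}^{x_*+\varrho}\psi_i^2.\tag{E1}$$

Rescale so that $x_*=0$ and $\varrho=1$. Then $\psi''=(m^2+\tilde q)\psi$ with $m\ge0$ and $|\tilde q|\le1$. Put $\xi=|\psi(0)|+|\psi'(0)|/(1+m)$. The left side of Eq. (E1) is at most $\xi^2e^{(1+m)/2}$.

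For the right side, follow the real axis in the direction in which $|\psi|$ does not initially decrease. If $m\le2$, comparison with $\cos t$ and $\sin t$ gives $|\psi|\ge\xi/C$ at distances $t\in[\frac12,1]$. If $m>2$, comparison with $\cosh(m-1)t$ and $\sinh(m-1)t$ gives $|\psi|\ge\xi e^{m/2}/C$ there. This proves Eq. (E1).

The function $u_\mu$ has at most one zero in $[x_*-\varrho,x_*+\varrho]$. By Eq. (11), $\operatorname{tr}B$ increases by $O(M)$ over this interval. Summing Eq. (E1) over $i$ therefore gives

$$|\mathbf a(x)|^2\le CM/\varrho,\qquad\|B(x)-B(x_*)\|_1\le CM$$

for complex $x$ with $|x-x_*|\le\varrho/4$.

Equation (A1) continues analytically to such $x$. It is a quadratic form of an exterior power of $1+(z-1)B(x)$. For $|z|=1$ this matrix is a contraction at $x_*$. Hence any product of its singular values is at most $\exp(2\|B(x)-B(x_*)\|_1)$. Bounding $\mathbf a'$ by Cauchy's estimate, we obtain $|\Gamma|\le2^{O(M)}$ on $|x-x_*|\le\varrho/8$. The Fourier coefficient $I_k$ obeys the same bound.

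Gauss-Legendre quadrature with $m$ nodes is exact in degree $2m-1$ and has positive weights. Its error on the segment is therefore at most $2^{O(M)}4^{-2m}$, so $m=O(M)$ suffices. The same bound on $I_k$ allows nodes and weights to be rounded to $O(M)$ bits.

## Appendix F: Proof of Eq. (15)

*Position of the poles.* There is an absolute $c_0>0$ such that, for $y\in[\mu/2,\mu]$ and every pole or zero $\zeta$ of $r$,

$$|y-\zeta|\ge c_0(\mu-y),\qquad\operatorname{Re}\sqrt{y-\zeta}\ge c_0\frac{|\mu-\zeta|}{|y-\zeta|^{1/2}}.\tag{F1}$$

To see this, scale $\mu$ to 1. The points $\zeta$ lie on a fixed compact curve. It meets the real axis only at $0$ and $\pm1$, and it crosses at $1$ at a right angle. Near $1$ we have $|\operatorname{Im}\zeta|\ge|1-\zeta|/2$. Both bounds then follow from the triangle inequality and $\operatorname{Re}\sqrt Z\ge|\operatorname{Im}Z|/(2|Z|^{1/2})$. Away from $1$, the number $y-\zeta$ stays in a compact set disjoint from $(-\infty,0]$.

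Fix an allowed cell, so that $\omega^2=\mu-U(x_c)$. Define

$$\phi(x)=\int_{x_c}^x\sqrt{\mu-U},\qquad\chi_\zeta(x)=\int_{x_c}^x\sqrt{U-\zeta},\qquad\tau_\zeta=\frac{|\mu-\zeta|}{|U(x_c)-\zeta|^{1/2}}.$$

The roots are principal on the real axis and are continued to the disc $|x-x_c|\le R$. Choose $\gamma=\min(c_0,1)/100$. By Eqs. (14) and (F1), $U-\zeta$ varies by at most one percent on this disc, for every $\zeta$. Since $\omega\ell>\Omega$, Eq. (D3) applies to all these energies and to $\zeta=\mu$.

On the real diameter, Eq. (F1) gives $\operatorname{Re}\chi_\zeta'\ge c_0\tau_\zeta/2$. Let $\varsigma$ be the sign of $\operatorname{Im}\chi_\zeta'(x_c)$. On the whole disc,

$$|\chi_\zeta'-i\varsigma\phi'|=\frac{|\mu-\zeta|}{|\chi_\zeta'+i\varsigma\phi'|}\le2\tau_\zeta.\tag{F2}$$

Thus the damping rate of each wave is at least a fixed fraction of its detuning from the Fermi wave number.

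*Separating the fast phase.* By Eq. (D3), for $|x-x_c|\le R/4$ we can write

$$u_\zeta(x)=u_\zeta(x_c)\big[a_+(x)e^{\chi_\zeta(x)}+a_-(x)e^{-\chi_\zeta(x)}\big].$$

The amplitudes $a_\pm$ are holomorphic, and their moduli stay within a factor $e^{1/4}$ of their central values. The derivative $u_\zeta'$ has the same form, with extra factors $w_\pm$. At a real point $x_1$, each of the two terms of $u_\zeta$ is therefore at most $2^{O(b)}\|\vec u_\zeta(x_1)\|$.

Taking $x_1=x_c$ and $x_1=x_c-R/4$, and using Eq. (D1), we get

$$|a_+|\le2^{O(b)},\qquad|a_-|\le2^{O(b)}e^{-c_0\tau_\zeta R/8}.$$

Put $R_1=\min(c_0,1)R/32$. By Eq. (F2), the function $a_-e^{-2(\chi_\zeta-i\varsigma\phi)}$ is bounded by $2^{O(b)}$ on $|x-x_c|\le R_1$. We fix $C_1$ so that $R_1\ge100\,\ell$. On this disc,

$$\vec u_\zeta(x)=u_\zeta(x_c)\,e^{\chi_\zeta(x)}\big[\vec F_0(x)+\vec F_1(x)\,e^{-2i\varsigma\phi(x)}\big],\tag{F3}$$

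where $\vec F_0$ and $\vec F_1$ are holomorphic and bounded by $2^{O(b)}$. The mirror argument gives the same form for $\vec v_\zeta$, with the signs of $\chi_\zeta$ and $\phi$ reversed.

We insert these expressions in Eq. (10) and extract the prefactors from the rows and columns. The constants combine in pairs, with $|u_{\bar\zeta}(x_c)v_\zeta(x_c)|\le2^{O(b)}$ by Eq. (D1). The exponentials combine to $\exp\sum_j(\chi_{\bar\zeta_j}-\chi_{\zeta_j})$.

*The exponential factor.* For $Z\notin(-\infty,0]$ one has $\int_{\mathbb R}\ln(1+Z/\xi^2)\,d\xi=2\pi\sqrt Z$. For real $y\in[\mu/2,\mu]$ this gives

$$\sum_j\Big(\sqrt{y-\bar\zeta_j}-\sqrt{y-\zeta_j}\Big)=\frac i{2\pi}\int_{\mathbb R}\theta(\xi^2+y)\,d\xi=\frac{i\lambda}\pi\sqrt{\mu-y}+O\big(\sqrt\mu\,e^{-\beta/2}\big).$$

In the last step, Eq. (8) bounds the error of the integrand by $C\min\{1,\,\mu e^{-\beta}(|\xi|-\sqrt{\mu-y})^{-2}\}$.

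The holomorphic function $\sum_j(\chi_{\bar\zeta_j}'-\chi_{\zeta_j}')-i\lambda\phi'/\pi$ is thus $O(\sqrt\mu\,e^{-\beta/2})$ on the real diameter. It is $O(M\sqrt\mu)$ on the disc of radius $R$. In either half-disc, the diameter has harmonic measure at least $1/3$ at all points with $|x-x_c|\le R/2$. The two-constants theorem [21] bounds the function there by $O(\sqrt\mu\,M^{2/3}e^{-\beta/6})$, which is less than 1.

The exponential factor is therefore $e^{i\lambda\phi/\pi}$ times a bounded holomorphic function. We have shown that

$$\tilde\Gamma(x,\lambda_l)=e^{i\lambda_l\phi(x)/\pi}\,\mathcal D_l\big(x,e^{2i\phi(x)}\big).\tag{F4}$$

Here $\mathcal D_l(x,\xi)$ is a Laurent polynomial in $\xi$ and is holomorphic in $x$. It is bounded by $2^{O(M^2b)}$ for $|\xi|=1$ and $|x-x_c|\le R_1$.

*Change of variable.* Put $s(x)=n(x_c)+\phi(x)/\pi$. By Eq. (D3) at $\zeta=\mu$, the function $u_\mu$ is the real part of a nonvanishing solution. The phase of that solution increases, and its increment from $x_c$ differs from $\phi$ by at most $1/4$. Counting zeros gives $|n(x)-s(x)|<2$ for real $x$ with $|x-x_c|\le R_1$.

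Since $|\phi'/\omega-1|\le1/100$, the map $s$ has a holomorphic inverse $x(s)$ on $|s-n(x_c)|\le8\omega\ell$. Its values lie in the disc of radius $R_1$, and $|x'(s)|\le4/\omega$.

Let $k$ be an integer with $|k-n(x_c)|\le\omega\ell$. By Eq. (11) and the monotonicity of $n$, only the points $x=x(k+t)$ with $|t|\le M+4$ contribute appreciably to $\alpha_k$. Equation (12) applies at these points. Because $k$ and $n(x_c)$ are integers, $e^{2i\phi}=e^{2\pi it}$ there. Substituting Eq. (F4) gives $\alpha_k\simeq\operatorname{Re}\mathcal F(k)$, where

$$\mathcal F(k)=\frac1{2M}\sum_{l=1}^{2M}\int_{-M-4}^{M+4}e^{i\lambda_l[t+1-n(x_c)]}\,\mathcal D_l\big(x(k+t),e^{2\pi it}\big)\,x'(k+t)\,dt.$$

The index $k$ has dropped out of both oscillating factors. Since $\omega\ell>M+4$, this expression is holomorphic for complex $k$ with $|k-n(x_c)|\le4\omega\ell$, and it is bounded there by $2^{O(M^2b)}$. This proves Eq. (15).

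## Appendix G: Proof of Eqs. (16) and (17)

Let $U$ be nonincreasing on $[0,x_0]$ and nondecreasing on $[x_0,1]$. Take $u=u_E$ with $E\in[E_N,E_{N+1}]$. The function $u'^2+(E-U)u^2$ has differential $-u^2\,dU$, so it is nondecreasing on $[0,x_0]$. Wherever $U\le E$ on this interval, it follows that

$$u'^2\le(1+\Lambda)\|\vec u(x_0)\|^2.$$

The region $U>E$ is an initial interval, on which $u'$ is positive and increasing. The bound thus holds on all of $[0,x_0]$, and by integration it also holds for $u^2$.

The Prüfer angle at $x_0$, defined by $\tan\vartheta=u/u'$, therefore obeys

$$\frac{\partial\vartheta}{\partial E}=\frac{\int_0^{x_0}u^2}{\|\vec u(x_0)\|^2}\le x_0(1+\Lambda).$$

The angle computed from the right wall obeys the same bound with $1-x_0$. The sum of the two angles increases by $\pi$ between consecutive eigenvalues, which gives Eq. (16).

For Eq. (17), let $\alpha_k\{\Psi\}$ denote the integral (3) for an antisymmetric function $\Psi$ that vanishes at the walls. Its square root is a seminorm. The derivative $\partial_N\Psi$ has zero mean in $x_N$, so $\sup_{x_N}|\partial_N\Psi|^2\le\int_0^1|\partial_N^2\Psi|^2\,dx_N$. Integrating over the other coordinates and expanding in sines gives

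$$\alpha_k\{\Psi\}\le N\|\nabla^2\Psi\|^2,$$

where the norm is taken on the ordered sector.

Put $\delta=\|U-\hat U\|_\infty$. The two $N$-fermion operators differ by at most $N\delta$, and the first has gap $\Delta$. With a suitable sign, their ground states therefore obey $\|\Phi_0-\hat\Phi_0\|\le CN\delta/\Delta$. The two Schrödinger equations then give

$$\|\nabla^2(\Phi_0-\hat\Phi_0)\|\le CN^2\Lambda\delta/\Delta,\qquad\|\nabla^2\Phi_0\|+\|\nabla^2\hat\Phi_0\|\le CN\Lambda.$$

These bound the difference and the sum of the two square roots of $\alpha_k$. Their product gives Eq. (17).
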